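\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\hc}{\hat c}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\title{Products of finite $A_\infty$-algebras,\\
simple singularities and Hodge numbers}
\author{Claude}
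\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our purpose is to find out when the infinitely many operations of a
tensor product of $A_\infty$-algebras can be traded for finitely many.
Call an $A_\infty$-algebra \emph{finite} if it has finite dimension and
only finitely many nonzero operations. We show that, in characteristic
zero, the product of two finite $\Z/2$-graded algebras need not be
quasi-isomorphic, or even Morita equivalent, to a finite one. The
obstruction is the central charge, which is additive and has to stay
below~$1$. More generally, the matrix factorizations of an isolated
hypersurface singularity have a finite model exactly when the
singularity is of type ADE. We also show that the Hochschild homology of
a smooth finite $\Z$-graded algebra is concentrated in degree~$0$. Hence
a smooth projective variety with a nonzero off-diagonal Hodge number has
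no finite model.
\end{abstract}

{\small
\noindent
\begin{tabular}{@{}ll@{}}
{\bf Contents:}
&\ref{intro}. Introduction -- page~\pageref{intro}\\
&\ref{general}. General properties of finite models and tensor products
  -- page~\pageref{general}\\
&\ref{calculus}. Calculus of cyclic chains -- page~\pageref{calculus}\\
&\ref{maps}. The chain map $\Phi$ and the cycle $z$ -- page~\pageref{maps}\\
&\ref{charge}. The bound on the central charge -- page~\pageref{charge}\\
&\ref{graded}. Non-existence of finite $\Z$-graded models
  -- page~\pageref{graded}\\
&\ref{rest}. Remaining proofs -- page~\pageref{rest}
\end{tabular}
}

\section{Introduction}\label{intro}

We are concerned with the size of tensor products of
$A_\infty$-algebras. To fix the setting, let $\bk$ be an algebraically
closed field of characteristic zero. An $A_\infty$-algebra
$A=(V,m_1,m_2,\ldots)$ will be $\Z/2$-graded unless we say that it is
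$\Z$-graded, in which case $m_k$ has degree $k-2$. For $N\geq2$ we call
$A$ \emph{$N$-finite} if
\begin{equation}\label{finite}
\dim V<\infty\quad\mbox{and}\quad m_k=0\ \mbox{ for }k>N,
\end{equation}
and \emph{finite} if this holds for some $N$.

Each diagonal of the $A_\infty$-operad defines a tensor product
$A\odot B$. An explicit diagonal was found by Saneblidze and
Umble~\cite{SU}; conceptual constructions are due to Markl and
Shnider~\cite{MS} and to Masuda, Thomas, Tonks and Vallette~\cite{MTTV}.
One motive for seeking a formula, stated in~\cite{MS}, is the tensor
construction of open string theories~\cite{GZ}. In that language a
finite algebra with an invariant inner product is a polynomial action in
finitely many fields. It is natural to ask whether the product of two
such theories can again be written down in finite terms.

The known formula can produce infinitely many nonzero operations out of
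finitely many, as Vejdemo-Johansson showed for the cohomology of
products of cyclic groups~\cite{VJ}. This does not settle the question.
One may change the diagonal, apply a strongly homotopy (sh) isomorphism,
or add finitely many auxiliary generators. The invariant form of the
problem is therefore: \emph{which $A_\infty$-algebras are
quasi-isomorphic, or Morita equivalent, to finite ones, and is this class
closed under~$\odot$?}

It is not closed. For $a\geq3$ let $T_a$ be the two-dimensional strictly
unital algebra $\bk[\xi]/\xi^2$, with $\xi$ odd, whose only higher
operation is $m_a(\xi,\ldots,\xi)=1$. We prove in Corollary~\ref{products}
that $T_{a_1}\odot\cdots\odot T_{a_n}$ is equivalent to a finite algebra,
in either sense, if and only if
\begin{equation}\label{barrier}
\sum_{i=1}^n\Big(1-\frac2{a_i}\Big)<1 .
\end{equation}
So $T_3\odot T_5$ has a finite model, while $T_4\odot T_4$ has none. The
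left side of~(\ref{barrier}) is the central charge of the
Landau--Ginzburg potential $x_1^{a_1}+\cdots+x_n^{a_n}$, see~\cite{VW}.
Other defects of $\odot$ are known: no diagonal is
co-associative~\cite{MS}, and no operadic extension of a diagonal to sh
morphisms respects composition~\cite{LM}. Those defects disappear in the
homotopy category, whereas this one remains.

Criterion~(\ref{barrier}) is a special case of a statement about all
isolated hypersurface singularities. By Theorem~\ref{ade}, \emph{the
category of matrix factorizations has a finite model if and only if the
singularity is simple}. The least possible $N$ then lies between $1+h/2$
and $h$, where $h$ is the Coxeter number. There is also a $\Z$-graded
counterpart, Theorem~\ref{hodge}: \emph{a smooth finite $\Z$-graded
algebra has Hochschild homology only in degree~$0$}. It excludes finite
models for curves of positive genus, for abelian varieties and for
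compact Calabi--Yau manifolds.

The closest earlier results concern $N=2$, that is, finite-dimensional
dg algebras. Orlov~\cite{Or} embedded their perfect derived categories
into categories with a full exceptional collection, and the case $N=2$
of Theorem~\ref{hodge} follows from his theorem. Efimov~\cite{Ef} found a
dg algebra with finite-dimensional homology and no finite-dimensional dg
model; see~\cite{Go} for recent work on this class. Particular minimal
models with infinitely many operations are familiar, for instance
Polishchuk's model of an elliptic curve~\cite{Po}. We know of no earlier
obstruction that applies to all finite models with $N\geq3$.

The proofs confront two objects. The first is a chain map $\Phi$ that
detects all periodic cyclic homology of a smooth $N$-finite algebra and
vanishes on chains of length greater than $2N$. It comes from the formula
for the Mukai pairing in~\cite{Sh}. The second is a nonzero cycle that
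exists only modulo a prime $p$ and begins with a $p$-th tensor power.
When the central charge is too large, this cycle is too long to be seen
by~$\Phi$. The idea of using $p$-th powers as cycles of the cyclic
bicomplex is due to Kaledin~\cite{Ka1,Ka2}. For singularities we
construct the cycle by hand. In the $\Z$-graded case we obtain it from
the cyclotomic Frobenius, in the form studied by Mathew~\cite{Ma}.

\section{General properties of finite models and tensor products}
\label{general}

By a \emph{category} we mean an idempotent complete pretriangulated dg
category, graded by $\Z/2$ or $\Z$. A \emph{generator} is an object from
which all others are obtained by shifts, cones and direct summands.

\begin{definition}
A \emph{model} of a category $\cC$ is an $A_\infty$-algebra
quasi-isomorphic to $\End(G)$ for a generator $G$ of $\cC$. Models of the
same category are \emph{Morita equivalent}. A model is \emph{smooth} if
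it is perfect as a bimodule over itself.
\end{definition}

Smoothness depends only on $\cC$. A model has a unit in homology. We do
not require strict units or minimality, and morphisms need not preserve
units.

\begin{proposition}\label{twist}
Suppose that $\cC$ has an $N$-finite model, and let $X\in\cC$. Then there
is a generator of the form $X\oplus X'$ whose endomorphism algebra is
quasi-isomorphic to an $N$-finite algebra.
\end{proposition}

\begin{proof}
Let $A\simeq\End(G)$ be $N$-finite. The object $X$ is a summand of a
one-sided twisted complex $Y$ built from $G$. In the category of twisted
complexes over $A$, see~\cite[Sections~3 and~4]{Se}, the endomorphisms of
$G\oplus Y$ are matrices over $A$. Their $k$-th operation is a sum of
operations of $A$ of arity at least $k$, the additional inputs being
entries of the twisting matrix. It vanishes for $k>N$.
\end{proof}

\begin{proposition}\label{derived}
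Let $A,B$ be quasi-isomorphic to dg algebras $A',B'$. For every diagonal,
$A\odot B$ is quasi-isomorphic to $A'\ot B'$.
\end{proposition}

\begin{proof}
Quasi-isomorphic algebras are connected by a chain of strict
quasi-isomorphisms, and $\odot$ preserves these by the K\"unneth formula.
For $k\geq3$, each term of the diagonal of $m_k$ has positive degree and
thus involves a higher operation. So $A'\odot B'=A'\ot B'$.
\end{proof}

We now introduce our main examples. Let $\fm=(x_1,\ldots,x_n)$ and let
$W\in\fm^2\subset\bk[x_1,\ldots,x_n]$ have an isolated critical point at
the origin. Positive real numbers $q_1,\ldots,q_n$ are \emph{weights} for
$W$ if $\sum a_iq_i\geq1$ for every monomial $x_1^{a_1}\cdots x_n^{a_n}$
of $W$. If equality always holds, $W$ is \emph{quasi-homogeneous}. The
\emph{central charge} of the weights is
\[
\hc:=\sum_{i=1}^n(1-2q_i).
\]

Write $W=\sum x_iw_i$ by assigning each monomial to a variable that
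divides it. Let $K_W$ be the Clifford algebra over $\bk[x_1,\ldots,x_n]$
on odd generators $\xi_i,\eta_i$ whose only nonzero graded commutators
are $[\xi_i,\eta_i]=1$, with the differential
\[
d=d_0+d_1,\qquad
d_0=\Big[\sum x_i\xi_i,-\Big],\qquad d_1=\Big[\sum w_i\eta_i,-\Big].
\]
Since $x_i=d\eta_i$, completing at $\fm$ does not change the homology.
Dyckerhoff~\cite{Dy} proved that $K_W$ is a smooth model of the category
$\MF(W)$ of matrix factorizations of $W$ over $\bk[[x_1,\ldots,x_n]]$,
and that its Hochschild homology is concentrated in the parity of $n$.
Directly from the definition,
\begin{equation}\label{TS}
K_{W(x)+W'(y)}=K_W\ot K_{W'} .
\end{equation}

We define the \emph{degree} and the \emph{weight} on $K_W$ by
\[
\deg\xi_i=-1,\ \ \deg\eta_i=1,\ \ \deg x_i=0,\qquad
\wt\xi_i=2q_i,\ \ \wt\eta_i=\wt x_i=-2q_i .
\]
Let $E\subset K_W$ be the exterior algebra on $\xi_1,\ldots,\xi_n$. The
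following is Dyckerhoff's minimal model, with some bookkeeping added.

\begin{proposition}\label{minimal}
The algebra $K_W$ is quasi-isomorphic to an $A_\infty$-algebra $M_W$ with
underlying space $E$, with $m_1=0$ and with operations
$m_k=\sum_{j\geq0}m_k^{(j)}$ such that:
\begin{itemize}
\item[(i)] $m_2^{(0)}$ is the product of $E$, and $m_k^{(0)}=0$ for $k\neq2$;
\item[(ii)] $m_k^{(j)}$ has degree $k-2+2j$ and lowers the weight by at
least $2j$, and by exactly $2j$ if $W$ is quasi-homogeneous;
\item[(iii)] the structure constants lie in the ring generated by the
coefficients of~$W$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $d_0$ is the Koszul differential $\eta_i\mapsto x_i$. So $E$ is a
deformation retract of $(K_W,d_0)$, with a projection $\pi$ that kills
$\fm K_W$. The homotopy $s$ can be chosen over $\Z$, of degree $1$ and
weight $0$, with $s|_E=0$, $\pi s=0$ and $s^2=0$. The map $d_1$ has
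degree $+1$ and lowers the weight by at least $2$, and by exactly $2$ in
the quasi-homogeneous case. Degrees in $K_W$ are bounded, so $sd_1$ is
nilpotent.

Apply the perturbation lemma and then homotopy transfer, and let
$m_k^{(j)}$ collect the terms in which $d_1$ occurs $j$ times. This gives
(ii) and~(iii). Item~(i) holds because $E$ is a subalgebra killed by $s$.
Every term of $m_1$ contains $\pi d_1$, which is zero because $w_i\in\fm$.
\end{proof}

\begin{example}\label{Ta}
Let $W=x^a$ with $a\geq3$, and $q=1/a$. The algebra $M_W$ is strictly
unital. By~(ii), $m_k(\xi,\ldots,\xi)$ can be nonzero only for $k=a$, and
is then a scalar. This scalar is nonzero, since $E$ is not smooth. After
rescaling $\xi$ we get $M_{x^a}=T_a$.
\end{example}

\section{Calculus of cyclic chains}\label{calculus}

In this section the ground field is arbitrary. Let $A$ be an
$A_\infty$-algebra and let $A^+$ be obtained by adjoining a strict
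unit~$e$. The normalized Hochschild complex of $A^+$ is the direct sum of
the line spanned by $e$ and a complex $C(A)=C'\oplus C''$. The spaces
$C'$ and $C''$ are spanned, respectively, by the chains
\[
a_1[a_2|\cdots|a_\ell]\quad\mbox{and}\quad e[a_1|\cdots|a_\ell],
\qquad a_i\in A,\ \ell\geq1 .
\]
We call $\ell$ the \emph{length}. Each letter in the brackets has its
degree raised by one. With $\tau$ the signed cyclic permutation of
$a_1,\ldots,a_\ell$, the Hochschild and Connes differentials are
\[
b=\delta+(1-\tau),\qquad B=1+\tau+\cdots+\tau^{\ell-1}.
\]
Here $1-\tau$ maps $C''$ to $C'$, and $B$ maps $C'$ to $C''$. The map
$\delta$ preserves $C'$ and $C''$ and consists of single applications of
the operations of $A$. \emph{If $A$ is $N$-finite, then $\delta$ lowers
the length by at most $N-1$.} If $A$ has a unit in homology, the
$b$-homology of $C(A)$ is the Hochschild homology $\HH(A)$.

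Let $u$ be an even variable and $D:=b+uB$. The $D$-homology of
$C(A)((u))$ is the periodic cyclic homology $\HP(A)$. We use the same
notation $\HP$ for any mixed complex, that is, any space with
anticommuting differentials $b$ and $B$.

The subcomplex $C(A)[u^{\pm1}]$ is the cyclic bicomplex~\cite{Lo}. We
place $u^jC'$ in \emph{column} $2j$ and $u^jC''$ in column $2j-1$. Then
$D=\delta+\pa$, where $\delta$ preserves the columns and
$\pa:=(1-\tau)+uB$ raises the column by one and preserves the length. We
shall use three standard facts.
\begin{itemize}
\item[(C1)] An sh morphism induces a map that commutes with $b$ and $B$
and preserves $C'$ and $C''$, hence the columns. It is an isomorphism on
$b$-homology if the morphism is a quasi-isomorphism, or the inclusion
$\End(X)\subset\End(X\oplus X')$ with $X$ a generator.
\item[(C2)] In each length $\ell$ that is invertible in the field, there
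is a map $\kappa$ lowering the column by one with
$\pa\kappa+\kappa\pa=1$. On each column it is given by a polynomial
in~$\tau$.
\item[(C3)] A $u$-linear chain map between complexes of the form
$C[[u]]$ that is a quasi-isomorphism modulo $u$ is a quasi-isomorphism.
If the $b$-homology of a mixed complex vanishes in one parity, so does
its periodic homology.
\end{itemize}
Fact~(C2) expresses the vanishing of the Tate cohomology of $\Z/\ell$,
and (C3) follows by $u$-adic approximation.

The next lemma says that, in large characteristic, a cocycle supported on
short chains can be moved a long way across the columns.

\begin{lemma}\label{move}
Let $A$ be $N$-finite over a field of characteristic $p>0$, and let
$L\geq0$ and $c$ be integers with $L+c(N-1)<p$. Let $\psi$ be a linear
functional on $C(A)[u^{\pm1}]$ with $\psi D=0$ that vanishes in lengths
$>L$ and in columns $<-c$. Then $\psi$ vanishes on every $D$-cycle
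contained in the columns~$\leq0$.
\end{lemma}

\begin{proof}
There is nothing to prove for $c<0$, and we proceed by induction on $c$.
If $c\geq0$, then $L<p$. Let $\chi:=\psi\kappa$ on chains of length
$\leq L$ in column $1-c$, and $\chi:=0$ in all other lengths and columns.
For $y$ of length $\leq L$ in column $-c$ we have
\[
\psi(\pa\kappa y)=\psi(D\kappa y)-\psi(\delta\kappa y)=0,
\]
because $\delta\kappa y$ lies in column $-c-1$. Therefore
$\psi(y)=\psi(\kappa\pa y)=\chi(Dy)$. For longer $y$ in that column, both
$\psi(y)$ and $\chi(Dy)$ are zero.

So $\psi-\chi D$ vanishes in columns $<-(c-1)$. It also vanishes in
lengths $>L+N-1$, and it agrees with $\psi$ on cycles. The inductive
hypothesis applies to it, with $(L+N-1,c-1)$ in place of $(L,c)$.
\end{proof}

\section{The chain map $\Phi$ and the cycle $z$}\label{maps}

Here we construct the two objects announced in the Introduction. The
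proofs of Propositions~\ref{reduction} and~\ref{nonzero} are given in
Section~\ref{rest}.

We say that $A$ has the \emph{degeneration property} if every class in
$\HH(A)$ is represented by the constant term of a $D$-cycle in
$C(A)[[u]]$. Models of $\MF(W)$ have this property, because their
Hochschild homology lies in one parity. Smooth $\Z$-graded algebras over
$\bk$ with finite-dimensional homology have it by Kaledin's
theorem~\cite{Ka1}.

\begin{proposition}\label{Phi}
Let $A$ be a smooth $N$-finite algebra over $\bk$ with the degeneration
property, and let $H:=\HH(A)$. There are finitely many linear maps
$\Phi_0,\ldots,\Phi_\rho:C(A)\to H$, all vanishing in lengths $>2N$, such
that
\[
\Phi:=\Phi_0+u\Phi_1+\cdots+u^\rho\Phi_\rho
\]
satisfies $\Phi D=0$ and $\Phi_0$ induces an isomorphism $\HH(A)\to H$.
\end{proposition}

\begin{proof}
The algebra $A^+\simeq A\times\bk$ is also smooth and $N$-finite, and has
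the degeneration property. Its Hochschild homology $\bk\oplus H$ is
finite-dimensional, and the Mukai pairing on it is nondegenerate
\cite{Shk}, \cite[Proposition~5.24]{Sh}. By~\cite[Proposition~5.22]{Sh},
this pairing is induced by a pairing of chains. Its value
$\langle\alpha,\beta\rangle$ is a signed sum of traces of operators
\begin{equation}\label{mukai}
y\longmapsto m\big(\alpha',m(\alpha'',y,\beta'),\beta''\big)
\end{equation}
on $A^+$, with $m$ the operations of the appropriate arities. Here
$\alpha'\alpha''$ is a rotation of the word $\alpha$ with the first letter
of $\alpha$ in $\alpha'$, and similarly for $\beta'\beta''$. Only two
operations occur in~(\ref{mukai}), so $\langle\alpha,\beta\rangle=0$
whenever $\beta$ has length $>2N$.

Moreover, $B$ is self-adjoint up to sign. Indeed, strict unitality reduces
both $\langle B\alpha,\beta\rangle$ and $\langle\alpha,B\beta\rangle$ to
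the trace of a single operation, summed over all rotations of $\alpha$
and $\beta$. The sesquilinear extension of the pairing is thus compatible
with $D$; it is the higher residue pairing, see~\cite[Section~5]{Sh}
and~\cite[Section~3.3]{AT}.

Let $P$ be the finite-dimensional space of functionals on $C(A)$ that
vanish in lengths $>2N$. Pairing with a $D$-cycle $\alpha(u)$ gives a
solution $\varphi\in P[[u]]$ of the equation $\varphi D=0$. By
nondegeneracy and the degeneration property, the constant terms of these
solutions span the dual of $H$. The equation is a finite linear system
with coefficients in $\bk[u]$. Since $\bk[[u]]$ is flat over $\bk[u]$,
each solution is a $\bk[[u]]$-linear combination of solutions in $P[u]$.
We can therefore choose solutions in $P[u]$ whose constant terms give a
basis of the dual of $H$. They are the coordinates of~$\Phi$.
\end{proof}

In the $\Z$-graded case we take $\Phi$ homogeneous, with $\deg u=-2$. In
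both cases $\Phi$ has finitely many coefficients, so it can be reduced
modulo primes.

\begin{proposition}\label{reduction}
In the situation of Proposition~\ref{Phi}, there is a finitely generated
subring $R\subset\bk$ over which $A$, $H$ and $\Phi$ are defined, such that
the following holds for each quotient $\bF$ of $R$ by a maximal ideal.
\begin{itemize}
\item[(i)] The reduction $A_\bF$ is smooth, and $\Phi_0$ induces an
isomorphism $\HH(A_\bF)\to H_\bF$.
\item[(ii)] If $A\simeq\End(M_W\oplus X')$ for a perfect $M_W$-module $X'$,
then there is an sh morphism $f:M_{W,\bF}\to A_\bF$ inducing an isomorphism
on Hochschild homology.
\end{itemize}
\end{proposition}

The fields $\bF$ are finite, and their characteristics are unbounded.
By~(i) and~(C3), $\Phi$ induces an isomorphism
\begin{equation}\label{detect}
\HP(A_\bF)\stackrel{\cong}{\longrightarrow}H_\bF((u)).
\end{equation}

We turn to the second object. Fix weights for $W$ and a field $\bF$ as
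above, of characteristic $p>\max(n,2)$, and write $M:=M_{W,\bF}$. The
degree and the weight extend additively to $C(M)$, with the shift of
degrees mentioned in Section~\ref{calculus}. By Proposition~\ref{minimal},
\begin{equation}\label{bsplit}
b=b_0+b_1+b_2+\cdots,
\end{equation}
where $b_0$ is the Hochschild differential of the exterior algebra $E$,
and $b_j$ has degree $2j-1$ and lowers the weight by at least $2j$. The map
$B$ has degree $1$ and preserves the weight.

The Hochschild homology of $\bF[\xi]/\xi^2$ has a basis formed by the
chains $\xi[\xi|\cdots|\xi]$ of degree $-1$ and $1[\xi|\cdots|\xi]$ of
degree~$0$. By the K\"unneth formula,
\begin{equation}\label{range}
\HH(E)\ \mbox{ is concentrated in degrees }-n,\ldots,0 .
\end{equation}

\begin{definition}
Let $\omega:=\xi_1\cdots\xi_n$ and let $z_0:=\omega[\omega|\cdots|\omega]$
be the chain of length $p$ in column~$0$. Put
\[
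z:=\sum_{i\geq0}z_i,\qquad z_{i+1}:=-\kappa\delta z_i .
\]
\end{definition}

Since $m_1=0$, the map $\delta$ strictly lowers the length. So $\kappa$ is
applied only in lengths $<p$, and the sum is finite.

\begin{proposition}\label{divisible}
The chain $z$ is a $D$-cycle contained in the columns $\leq0$. It is
homologous to a cycle in $u^JC(M)[u]$ for an integer $J$ with
$2J\geq p(\hc-1)-n$.
\end{proposition}

\begin{proof}
As $p$ is odd, $\tau$ fixes $z_0$, so $\pa z_0=p\,u\,e[\omega|\cdots|\omega]=0$.
Suppose that $\pa z_i=-\delta z_{i-1}$, with $z_{-1}:=0$. Then
$\pa\delta z_i=-\delta\pa z_i=0$, and (C2) gives $\pa z_{i+1}=-\delta z_i$.
So $Dz=0$. Clearly $z_i$ lies in column~$-i$.

For a homogeneous chain $y$, call $2j-\deg y-\wt y$ the \emph{level} of
$u^jy$. The map $\pa$ raises the level by one and $\kappa$ lowers it by
one. By~(\ref{bsplit}), $\delta$ raises it by at least one. We have
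$\deg z_0=p-1-np$ and $\wt z_0=2p\sum q_i$. Hence $z_0$ has level
$\lambda+1$, where $\lambda:=p(\hc-1)$, and all terms of $z$ have level
$\geq\lambda$.

Let $z'\in C(M)[u^{\pm1}]$ be any nonzero cycle whose terms have level
$\geq\lambda$. Let $u^j$ be the lowest power occurring in it, and suppose
that $2j<\lambda-n$. The part $y$ of highest weight of the coefficient of
$u^j$ is a $b_0$-cycle. Weights of chains are nonnegative, so all
components of $y$ have degree $\leq2j-\lambda<-n$. By~(\ref{range}),
$y=b_0y'$, where $y'$ has the same weight as $y$ and $u^jy'$ has level
$\geq\lambda-1$.

The terms of the cycle $z'-D(u^jy')$ again have level $\geq\lambda$. In
it, $u^jy$ has been replaced by terms of smaller weight and terms
divisible by $u^{j+1}$. There are only finitely many weights below a given
one. After finitely many such steps, no power $u^j$ with $2j<\lambda-n$
is left.
\end{proof}

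\begin{proposition}\label{nonzero}
The class of $z$ in $\HP(M)$ is not zero.
\end{proposition}

\section{The bound on the central charge}\label{charge}

\begin{theorem}\label{bound}
If $\MF(W)$ has an $N$-finite model, then all weights for $W$ satisfy
\[
\hc\ \leq\ 1-\frac1{N-1}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{twist} there is an $N$-finite model of the form
$A\simeq\End(M_W\oplus X')$. Take $\Phi$ and $\rho$ from
Proposition~\ref{Phi}. Take $\bF$ and $f$ from Proposition~\ref{reduction},
with $\bF$ of characteristic $p>\max(n,2)$.

The cycle $f_*z$ lies in the columns $\leq0$ of $C(A_\bF)[u^{\pm1}]$,
by~(C1). Its class in $\HP(A_\bF)$ is nonzero, by
Proposition~\ref{nonzero} and~(C3). So $\Phi(f_*z)\neq0$
by~(\ref{detect}). By Proposition~\ref{divisible}, $\Phi(f_*z)$ is
divisible by $u^J$. Thus some coordinate of $\Phi(f_*z)$ has a nonzero
coefficient at a power $u^j$ with $2j\geq p(\hc-1)-n$.

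Let $\psi$ be the functional on $C(A_\bF)[u^{\pm1}]$ that extracts this
coefficient from the value of $\Phi$. It satisfies $\psi D=0$ and vanishes
in lengths $>2N$. It also vanishes on $u^iC(A_\bF)$ for $i<j-\rho$, that
is, in the columns $<-c$ with $c:=2\rho+1-2j$. Since $\psi(f_*z)\neq0$,
Lemma~\ref{move} gives
\[
p\ \leq\ 2N+(N-1)\,c\ \leq\ 2N+(N-1)\big(2\rho+1+n+p(1-\hc)\big).
\]
The numbers $N$, $\rho$ and $n$ do not depend on $p$. Dividing by $p$ and
letting $p$ grow, we obtain $1\leq(N-1)(1-\hc)$.
\end{proof}

\begin{theorem}\label{ade}
Let $W\in\fm^2\subset\bk[[x_1,\ldots,x_n]]$ have an isolated critical
point. Then $\MF(W)$ has a finite model if and only if $W$ is a simple
singularity, that is, of type $A_r$, $D_r$, $E_6$, $E_7$ or $E_8$. In that
case the least $N$ for which there is an $N$-finite model satisfies
\[
1+\frac h2\ \leq\ N\ \leq\ h,
\]
where $h$ is the Coxeter number.
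\end{theorem}

\begin{proof}
We use the classification of simple singularities,
see~\cite[Section~I.2]{GLS}. After a change of coordinates, $W$ is a
polynomial of the form $g(x_1,\ldots,x_t)+x_{t+1}^2+\cdots+x_n^2$ with
$g\in\fm^3$. We give the variables $x_{t+1},\ldots,x_n$ the weight $1/2$,
so that they contribute nothing to $\hc$.

If $W$ is not simple, the coordinates can be chosen so that one of the
following holds:
\[
t\geq3;\qquad t=2\mbox{ and }g\in\fm^4;\qquad
t=2\mbox{ and }g\in(x_1,x_2^2)^3 .
\]
For $x_1,\ldots,x_t$ we then take the weights $(\frac13,\ldots,\frac13)$,
$(\frac14,\frac14)$ and $(\frac13,\frac16)$, respectively. In each case
$\hc\geq1$, and Theorem~\ref{bound} excludes a finite model.

If $W$ is simple, its normal form is quasi-homogeneous, with $q_i\leq1/2$
and $\hc=1-2/h$. Theorem~\ref{bound} gives $N\geq1+h/2$. On monomials of
$E$, the function $-\deg-\wt$ takes values between $0$ and $\hc$. By
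Proposition~\ref{minimal}(ii), $m_k$ changes it by exactly $2-k$. So in
$M_W$
\begin{equation}\label{upper}
m_k\neq0\quad\mbox{implies}\quad k\hc+2-k\geq0,
\end{equation}
which means that $k\leq h$.
\end{proof}

\begin{corollary}\label{products}
Let $a_1,\ldots,a_n\geq3$ and form $T:=T_{a_1}\odot\cdots\odot T_{a_n}$,
using any diagonals and any bracketing. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is quasi-isomorphic to a finite algebra;
\item[(ii)] $T$ is Morita equivalent to a finite algebra;
\item[(iii)] $\sum(1-2/a_i)<1$.
\end{itemize}
For $n\geq2$, they hold only for $T_3\odot T_3$, $T_3\odot T_4$ and
$T_3\odot T_5$, up to the order of the factors.
\end{corollary}

\begin{proof}
By Proposition~\ref{derived}, Example~\ref{Ta} and~(\ref{TS}), $T$ is
quasi-isomorphic to $M_W$ for $W=\sum x_i^{a_i}$. Take $q_i=1/a_i$. Then
(i) implies (ii) trivially, (ii) implies (iii) by Theorem~\ref{bound}, and
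(iii) implies (i) by~(\ref{upper}).
\end{proof}

\begin{example}
The corollary also says something about diagonals in the $\Z$-graded
setting of~\cite{MS}. Inside the $4\times4$ matrices over $T_4$, let $S$ be
the span of the matrix units $e_{ii}$ and the elements $\xi e_{i,i+1}$,
$i\in\Z/4$. Give the latter the degrees $-1,-1,-1,1$. Then $S$ is an
eight-dimensional $\Z$-graded algebra whose only nonzero operations are
$m_2$ and $m_4$. The assignment $1\mapsto\sum e_{ii}$,
$\xi\mapsto\sum\xi e_{i,i+1}$ is a strict embedding of $\Z/2$-graded
algebras $T_4\subset S$. So $T_4\odot T_4$ is a subalgebra of $S\odot S$.
It follows that, \emph{for every diagonal}, $S\odot S$ has infinitely many
nonzero operations.
\end{example}

\section{Non-existence of finite $\Z$-graded models}\label{graded}

For $\Z$-graded algebras, the role of the central charge is played by the
largest degree in which the Hochschild homology is nonzero. This is an
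integer, so the bound $\hc<1$ takes the following form.

\begin{theorem}\label{hodge}
Let $A$ be a smooth finite $\Z$-graded $A_\infty$-algebra over $\bk$. Then
$\HH_m(A)=0$ for all $m\neq0$.
\end{theorem}

We need several facts about topological Hochschild homology. Let $U$ be a
smooth and proper dg algebra over a perfect field $\bF$ of
characteristic~$p$. Recall that $\THH_*(\bF)=\bF[\sigma]$ with
$\deg\sigma=2$, and that $\THH(U)/\sigma\simeq\HH(U)$.
\begin{itemize}
\item[(T1)] For each $\THH(\bF)$-module $X$ with a compatible circle action
there is a natural equivalence
$X^{tC_p}\simeq(X\ot_{\THH(\bF)}\bF)^{tS^1}$
\cite[Proposition~2.13]{Ma}.
\item[(T2)] The cyclotomic Frobenius
$\phi:\THH(U)\to\THH(U)^{tC_p}\simeq\HP(U)$ becomes an equivalence after
inverting $\sigma$ in the source \cite[Proposition~2.15]{Ma}.
\item[(T3)] If the Hodge-to-de Rham spectral sequence of $U$ degenerates,
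then $\THH_*(U)$ has no $\sigma$-torsion \cite[Proposition~3.4]{Ma}.
\item[(T4)] An exhaustive increasing multiplicative filtration $\Fil_w$,
$w\in\Z$, of $U$ induces one of $\THH(U)$, and $\phi$ lifts to maps
$\Fil_w\THH(U)\to(\Fil_{pw}\THH(U))^{tC_p}$.
\end{itemize}
For~(T4) see~\cite[Appendix~A]{AMMN}. One performs the construction of
$\phi$ from~\cite{NS} with the Tate diagonals
$\Fil_wX\to((\Fil_wX)^{\ot p})^{tC_p}\to(\Fil_{pw}(X^{\ot p}))^{tC_p}$.
The direction and the range of the indices play no role in this.

\begin{proof}[Proof of Theorem~\ref{hodge}]
The Mukai pairing identifies $\HH_m(A)$ with the dual of $\HH_{-m}(A)$. So
suppose that $\HH_m(A)\neq0$ for some $m<0$. Let $A$ be $N$-finite, and
take $\Phi$ and $\bF$ from Propositions~\ref{Phi} and~\ref{reduction}.

Give the elements of $A$ of degree $i$ the weight
\[
\nu(i):=(N-1)(i+1)-1,
\]
and give $e$ the weight $0$. As $m_k$ has degree $k-2$, it changes the
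total weight of $k$ elements of $A$ by $k-N$. This is at most $0$ whenever
$m_k\neq0$. So the spans $\Fil_w$ of the elements of weight $\leq w$ make
$A^+$ a filtered $A_\infty$-algebra. The chains of length $\leq2N$ span a
finite-dimensional space. We may therefore take the characteristic $p$ of
$\bF$ so large that
\begin{equation}\label{blind}
\Phi\ \mbox{ vanishes on }\ \Fil_{-p}C(A_\bF).
\end{equation}

Let $U$ be the bar-cobar construction of $A_\bF$ with a unit adjoined,
filtered by the total weight of its letters. The standard contraction of
$U$ onto $A_\bF^+$ respects the filtrations. Hence $\gr_wU$ has homology
$\gr_wA^+_\bF$, and $\Fil_w\HH(U)$ with its circle action is computed by
the part $\Fil_w$ of the mixed complex $\bF e\oplus C(A_\bF)$. The algebra
$U\simeq A_\bF\times\bF$ is smooth and proper, and its Hodge-to-de Rham
spectral sequence degenerates by~(\ref{detect}).

By~(T3), $\THH_m(U)\to\HH_m(U)$ is onto, so there is a nonzero
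$\beta\in\THH_m(U)$. By~(T2) and~(T3), $\phi(\beta)\neq0$.

We claim that $\beta$ lifts to $\Fil_{-1}\THH(U)$. The homology of $\gr_wU$
lies in degrees $i$ with $(N-1)(i+1)\geq w+1$. In the skeletal filtration
of $\gr_w\THH(U)$, the $k$-th layer is a retract of
\[
\Sigma^k\bigoplus_{w_0+\cdots+w_k=w}\gr_{w_0}U\ot\cdots\ot\gr_{w_k}U,
\]
with tensor products over the sphere spectrum. Its homotopy thus lies in
degrees $i$ with $(N-1)(i+1)\geq w+k+1$. For $w\geq0$ this forces $i\geq0$.
So $\THH(U)/\Fil_{-1}\THH(U)$ has no homotopy in negative degrees, which
proves the claim.

By~(T4) and~(T1), $\phi(\beta)$ now comes from $(\Fil_{-p}\HH(U))^{tS^1}$.
As $e$ has weight~$0$, this means that it is represented by a cycle in
$(\Fil_{-p}C(A_\bF))((u))$. By~(\ref{blind}) and~(\ref{detect}), such a
cycle is a boundary in $C(A_\bF)((u))$. So $\phi(\beta)=0$, a
contradiction.
\end{proof}

\begin{corollary}
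If the derived category of a smooth projective variety $X$ over $\bk$ has a
finite $\Z$-graded model, then $H^j(X,\Omega^i_X)=0$ for all $i\neq j$. A
nonzero smooth and proper $\Z$-graded Calabi--Yau category of dimension
$d\neq0$ has no finite model.
\end{corollary}

\begin{proof}
In the first case $\HH_m=\bigoplus_{i-j=m}H^j(X,\Omega^i_X)$, by the
Hochschild--Kostant--Rosenberg theorem. In the second case
$\HH_d\cong\HH^0\neq0$.
\end{proof}

The condition of Theorem~\ref{hodge} is stable under tensor products. We do
not know whether the product of two finite $\Z$-graded algebras is always
quasi-isomorphic to a finite one. This would follow if every finite
$\Z$-graded algebra had a finite-dimensional dg model. The $\Z/2$-graded
analogue of that statement already fails for $T_3$, by Theorem~\ref{bound}.

\section{Remaining proofs}\label{rest}

\begin{proof}[Proof of Proposition~\ref{reduction}]
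We follow To\"en's argument~\cite{To}. It applies to either grading, a
$\Z/2$-graded complex over $R$ being a dg module over $R[v^{\pm1}]$ with
$\deg v=2$.

Split the complex underlying $A$ into its homology and a contractible
part, and choose a basis adapted to this splitting. Let $R$ contain the
coefficients of the operations, of the contraction, of a cycle representing
the unit, of $\Phi$, and in case~(ii) of $W$. Then $A_R$ has free unital
homology. It can be replaced by a unital dg algebra, and $C(A_R)$ computes
its Hochschild homology, compatibly with any change of the base ring. The
same holds for $M_{W,R}$.

The field $\bk$ is the filtered union of its finitely generated subrings.
So perfect modules, morphisms out of them and equalities between such
morphisms all descend from $\bk$ after enlarging $R$. In particular, a
perfect complex over $R$ that becomes acyclic over $\bk$ becomes acyclic
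after enlarging $R$. We use this repeatedly.

Descend the perfect bimodule $A$ to a perfect $A_R$-bimodule equipped with
a map to $A_R$. The cone of this map is perfect over $R$, since $A_R$ is,
and it becomes acyclic over $\bk$. So we may assume that $A_R$ is smooth.
Then $C(A_R)$ is perfect over $R$, and we may assume that
$\Phi_0:C(A_R)\to H_R$ is a quasi-isomorphism. Both properties survive base
change to $\bF$, which proves~(i).

For~(ii), regard $G:=M_W\oplus X'$ as an $A$-$M_W$-bimodule. It is perfect
over $M_W$ and $A$ is smooth, so it is a perfect bimodule. Let $G_R$ be a
perfect bimodule over $R$ from which it is induced. Since $A_R$ and
$M_{W,R}$ are perfect over $R$, the module $G_R$ is perfect over $M_{W,R}$,
and its complex of $M_{W,R}$-linear endomorphisms is perfect over $R$. We
may therefore assume that $A_R\to\End(G_R)$ is a quasi-isomorphism, and
also that $M_{W,R}$ splits off $G_R$.

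Base change gives $A_\bF\simeq\End(M_{W,\bF}\oplus X'_\bF)$ with $X'_\bF$
perfect. Over a field, this equivalence is realized by an sh morphism. Its
composite with the inclusion of $M_{W,\bF}\simeq\End(M_{W,\bF})$ is the
required $f$, by~(C1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonzero}]
Let $C_>\subset C(M)$ be spanned by the chains of degree $>-n$ and the
$b_0$-boundaries of degree $-n$. The maps $B$ and $b_j$, $j\geq1$, raise
the degree. So $C_>$ is a mixed subcomplex, and $Q:=C(M)/C_>$ is a mixed
complex filtered by the weight. Its associated graded $\gr Q$ is the
corresponding quotient of $C(E)$. By~(\ref{range}),
\begin{equation}\label{onedegree}
\mbox{the $b_0$-homology of $\gr Q$ is $\HH_{-n}(E)$, which has the
parity of $n$.}
\end{equation}
We first show that $z_0$ is nonzero in $\HP(E)$, then that it is nonzero in
$\HP(\gr Q)$, and finally that $z$ is nonzero in $\HP(Q)$.

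\medskip
\emph{Step 1.} Let $Y$ be a tensor product of algebras $\bF[a]/a^2$, with
generators of either parity. Write $P(Y)$ for the periodic homology of the
summand of $C(Y)$ in which each generator occurs exactly $p$ times. It can
be computed from the same summand of $C(I)$, where $I$ is the augmentation
ideal. That summand is the normalized Hochschild complex in this
multidegree, and it has finite dimension.

For $Y=\bF[a]/a^2$ both differentials on it vanish. So $P(Y)$ has dimension
$2$ over $\bF((u))$, with basis $a[a|\cdots|a]$ and $e[a|\cdots|a]$. In
general, the K\"unneth theorem for mixed complexes \cite{HJ},
\cite[Section~4.3]{Lo} gives a natural isomorphism
$P(Y\ot Y')\cong P(Y)\ot P(Y')$.

Let $Y=\bF[a]/a^2\ot\bF[a']/a'^2$. We claim that
\begin{equation}\label{inject}
P\big(\bF[y]/y^2\big)\longrightarrow P(Y),\qquad y\mapsto aa',
\end{equation}
is injective. The ideal $I$ has basis $a,a',aa'$, so the words that occur
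have lengths from $p$ to $2p$. Those of length $p$ form the subcomplex that
computes the source of~(\ref{inject}). Filter the quotient by the length.
The lengths strictly between $p$ and $2p$ contribute nothing, by~(C2).

In length $2p$ we get the Tate complex of $\Z/2p$ acting on words with $p$
letters $a$ and $p$ letters $a'$. Only orbits with a stabilizer of order
divisible by $p$ contribute. There is one such orbit, that of the
alternating word, and its stabilizer is $\Z/p$. So the periodic homology
of the quotient has dimension~$2$. The subcomplex also contributes~$2$,
and $\dim P(Y)=4$. The connecting map is therefore zero, which proves the
claim.

Now factor the inclusion $\bF[\omega]/\omega^2\subset E$ through
$\bF[\omega']/\omega'^2\ot\bF[\xi_n]/\xi_n^2$, where
$\omega':=\xi_1\cdots\xi_{n-1}$. By~(\ref{inject}), the K\"unneth theorem
and induction on $n$, the map $P(\bF[\omega]/\omega^2)\to P(E)$ is
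injective. So $z_0$ is nonzero in $P(E)$.

\medskip
\emph{Step 2.} We stay in the summand of $C(E)$ in which each $\xi_i$
occurs $p$ times. The symmetric group $\Sigma_n$ acts on it by permuting
the $\xi_i$, and this action is semisimple because $p>n$. The cycle $z_0$
transforms by the sign character and has the parity of $n$.

By the K\"unneth formula, the Hochschild homology of this summand in degree
$-j$ is the $j$-th exterior power of the permutation representation. This
power is induced from the character $\mathrm{sgn}\ot1$ of
$\Sigma_j\times\Sigma_{n-j}$. By Frobenius reciprocity, it contains the
sign character only for $j=n-1$ and $j=n$.

Hence the sign component of $C_>$ in this summand has $b_0$-homology only
in degree $1-n$. By~(C3), it has no periodic homology in the parity of $n$.
So the map to $\HP(\gr Q)$ is injective on the sign component of $P(E)$ in
that parity. It follows that $z_0$ is nonzero in $\HP(\gr_wQ)$, where
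$w:=\wt z_0$.

\medskip
\emph{Step 3.} Let $Q_{\leq w}\subset Q$ be the mixed subcomplex of weights
$\leq w$. Since $\omega^2=0$ in $E$, we have $b_0z_0=0$. So the chains $z_i$
with $i\geq1$ have weight $<w$. Thus $z$ defines a class in
$\HP(Q_{\leq w})$ whose image in $\HP(\gr_wQ)$ is $z_0$. By Step~2 this
class is nonzero.

The weight filtration of $Q/Q_{\leq w}$ is exhaustive and bounded below.
By~(\ref{onedegree}) and~(C3), $\HP(Q/Q_{\leq w})$ is concentrated in the
parity of $n$. The long exact sequence shows that
$\HP(Q_{\leq w})\to\HP(Q)$ is injective in that parity. So $z$ is nonzero
in $\HP(Q)$, and therefore in $\HP(M)$.
\end{proof}

\end{document}
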